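\documentclass[11pt]{article}
\usepackage{fullpage,parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{result}{Result}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\lev}{\mathrm{lev}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cls}{\mathbf{C}}

\title{How Much Do Refinements Cost?\\
Tight Bounds for Fair Facility Location Across All $L_p$ Norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A refinement is a sequence of facility location solutions in which facilities are only added and client clusters are only split. Gupta, Moondra and Singh showed that every instance with $r$ client groups has a refinement containing a $2^{O(\sqrt{\log r})}$-approximate solution for each $L_p$ norm of the group distances. We prove that the optimal factor is $\Theta(\log r/(\log\log r)^2)$. The upper bound is achieved in polynomial time on every metric, and the lower bound is unconditional and holds on the line. We also settle their reassignment problem: for $l$ nested facility sets, the optimal per-client factor is $\Theta(l)$, both on arbitrary metrics and on the line. For top-$k$ norms, and in the worst case over interpolating norm classes, we determine the optimal factor for refinements up to $O(\log^* r)$. It is asymptotically larger than for $L_p$ norms.
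\end{abstract}

\section{Introduction}

A planner who places clinics or pharmacies must weigh the cost of opening them against the distances traveled by different groups of people. A standard model minimizes the opening cost plus the $L_p$ norm of the $r$ group distances. Since the best solution depends strongly on $p$, Gupta, Moondra and Singh \cite{GMS} proposed to compute a \emph{portfolio}, a short list with a good solution for every $p$. They showed that $\Theta(\log r)$ solutions are necessary and sufficient for a constant factor.

When funding arrives in stages, each solution in the list should extend the previous one. Open facilities should stay open, and clients who share a facility at a later stage should also share one at every earlier stage. Such a list is called a \emph{refinement}. The guarantee for refinements in \cite{GMS} is $2^{O(\sqrt{\log r})}$, and no lower bound is given there. This leaves the following question:
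\begin{center}
\emph{How much approximation must be given up to make a portfolio a refinement?}
\end{center}
We answer it for $L_p$ norms up to a constant factor. Table \ref{tab:summary} lists our bounds.

\begin{table}[t]
\centering
\caption{Approximation factors for $r$ groups, $n$ clients and $l$ facility sets. Our upper bounds hold on all metrics and our lower bounds hold on the line. The lower bound in the second row is for top-$k$ norms. Pairs are bicriteria factors (facilities, cost).}
\label{tab:summary}
\smallskip
\footnotesize
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{|l|c|c|c|}
\hline
Problem & Upper bound in \cite{GMS} & Our upper bound & Our lower bound\\ \hline\hline
Refinement, $L_p$ norms & $2^{O(\sqrt{\log r})}$ & $O\big(\frac{\log r}{(\log\log r)^2}\big)$ & $\Omega\big(\frac{\log r}{(\log\log r)^2}\big)$\\ \hline
Refinement, interpolating classes & $2^{O(\sqrt{\log r})}$ & $O\big(\frac{\log r}{\log\log r}\big)$ & $\Omega\big(\frac{\log r}{\log\log r\,\log^* r}\big)$\\ \hline
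Reassignment & $O(e^{3\sqrt l})$; $O(l)$ on a line & $6l$ & $\Omega(l)$\\ \hline
Clustering refinement & $(O(1),2^{O(\sqrt{\log n})})$ & $(16,32)$ & --\\ \hline
\end{tabular}
\end{table}

\subsection{Refinements for Facility Location}

Our main result improves \cite[Theorem 5]{GMS} and shows that no further asymptotic improvement is possible for $L_p$ norms.

\begin{result}[$L_p$ Norms, Theorems \ref{thm:lp-upper} and \ref{thm:lp-lower}]\label{res:main}
For fair facility location with $r$ groups, an $O(\log r/(\log\log r)^2)$-approximate refinement for all $L_p$ norms can be computed in polynomial time. There are instances on the line, with one client per group, on which every refinement has factor $\Omega(\log r/(\log\log r)^2)$.
\end{result}

The theorem of \cite{GMS} applies to every class of norms that interpolates monotonically between $L_1$ and $L_\infty$. In this generality the answer is different.

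\begin{result}[Interpolating Classes, Theorems \ref{thm:general-upper} and \ref{thm:top-lower}]\label{res:general}
Every monotonically interpolating class admits an $O(\log r/\log\log r)$-approximate refinement. For top-$k$ norms, a factor of $\Omega(\log r/(\log\log r\cdot\log^* r))$ is necessary.
\end{result}

\subsection{Reassignments}

Suppose that the facility sets $F_1\subseteq\dots\subseteq F_l$ are already given. An \emph{$\alpha$-reassignment} turns them into a refinement in which each client, at each stage, travels at most $\alpha$ times the distance to its nearest open facility. The bounds in \cite[Theorem 4]{GMS} are $O(e^{3\sqrt l})$ in general and $O(l)$ on the line, and that paper asks whether either can be improved. The first can and the second cannot.

\begin{result}[Reassignments, Theorems \ref{thm:reassign} and \ref{thm:line}]\label{res:reassign}
A $6l$-reassignment can be computed in polynomial time on every metric. A factor of $\Omega(l)$ is necessary on the line.
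\end{result}

The upper bound in Result \ref{res:general} follows quickly from this. Result \ref{res:main} needs more: there we have $l\approx\log r/\log\log r$ stages and want a factor of about $l/\log l$, which Result \ref{res:reassign} rules out for individual clients. We therefore give a sparse set of stages, called \emph{checkpoints}, a much stronger guarantee, and accept an additive error at the other stages. A stage becomes a checkpoint whenever the norm of this error would be too large. The log-convexity of $L_p$ norms in $1/p$ shows that this happens rarely.

For clustering the norm is the same at all stages, and a known technique from hierarchical clustering avoids reassignments altogether. We record the outcome because it improves \cite[Theorem 6]{GMS}.

\begin{result}[$k$-Clustering, Theorem \ref{thm:clustering}]\label{res:clustering}
Fair $k$-clustering admits a bicriteria $(16,32)$-approximate refinement for each monotone norm. A portfolio of $O(\log r)$ refinements is $(O(1),O(1))$-approximate for all $L_p$ norms.
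\end{result}

\paragraph{Outline.} Section \ref{sec:related} discusses earlier work and Section \ref{sec:prelim} fixes notation. Section \ref{sec:upper} derives the upper bounds from the guarantees of two assignment algorithms. Section \ref{sec:lower} proves the lower bounds. The two algorithms are described and analyzed in Section \ref{sec:algorithms}, and Section \ref{sec:conclusion} lists open questions.

\section{Related Work}\label{sec:related}

Portfolios, refinements and reassignments, in the form studied here, are due to \cite{GMS}. Small portfolios are implicit in the work of Goel and Meyerson \cite{GM06} for top-$k$ norms and of Golovin, Gupta, Kumar and Tangwongsan \cite{GGKT08} for $L_p$ norms. The idea of covering all $L_p$ norms by $O(\log r)$ of them comes from the latter. Later papers \cite{GMS2,GMS3} study portfolio sizes for other problems and larger classes of objectives. We know of no earlier improvement to the refinement or reassignment bounds of \cite{GMS}.

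For a single objective, constant-factor hierarchies were found by Dasgupta and Long \cite{DL05} for $k$-center and by Plaxton \cite{P06} for $k$-median and facility location. Lin, Nagarajan, Rajaraman and Williamson \cite{LNRW10} gave a general framework, and Arutyunova and R\"oglin \cite{AR25} studied the best possible constants. These constructions keep only stages whose costs are geometrically spaced, and Result \ref{res:clustering} is a direct application of that idea. Our lower bounds show that no constant is possible when the norm changes from stage to stage.

Like \textsc{DiscountedLookahead} in \cite{GMS}, our algorithms let each point choose a facility from an earlier stage and inherit its assignments. The rules for making this choice are new. They use distance scales so far apart that many short moves add up to less than one long move, a device familiar from low-stretch spanning trees (e.g., \cite{EEST08}). The geometric sequences in our lower bounds are slower versions of the one used in \cite{GMS} against the greedy algorithm.

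\section{Preliminaries}\label{sec:prelim}

We use the model of \cite{GMS}. Let $(X,d)$ be a metric space on $n$ clients, where distinct clients may share a location. Client $x$ has membership $\mu_{x,s}\ge0$ in group $s\in[r]$. An instance is \emph{individually fair} if $r=n$ and $\mu$ is diagonal. All norms are monotone and are evaluated by an oracle. For a norm $g$ on $\R^r$ and $y:X\to\R_{\ge0}$, write
\[
g[y]=g\Big(\sum_x\mu_{x,1}\,y(x),\ \dots,\ \sum_x\mu_{x,r}\,y(x)\Big).
\]
This is monotone, subadditive and positively homogeneous in $y$. Inequalities and minima of functions on $X$ are pointwise.

\begin{definition}[Objectives]
A \emph{solution} consists of $F\subseteq X$ and $\Pi:X\to F$. Its \emph{access cost} is $g[d(\cdot,\Pi(\cdot))]$. Given opening costs $c:X\to\R_{\ge0}$, \emph{fair facility location} minimizes $c(F)=\sum_{f\in F}c(f)$ plus the access cost; the optimum is $\OPT(g)$. \emph{Fair $k$-clustering} minimizes the access cost subject to $|F|\le k$. A solution is $(\beta,\alpha)$-approximate for it if $|F|\le\beta k$ and its access cost is at most $\alpha$ times the optimum.
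\end{definition}

\begin{definition}[Refinements and Reassignments]
Solutions $(F_1,\Pi_1),\dots,(F_l,\Pi_l)$ form a \emph{refinement} if, for all $t\le s$, we have $F_t\subseteq F_s$, and $\Pi_s(x)=\Pi_s(y)$ implies $\Pi_t(x)=\Pi_t(y)$. Write
\[
d_t(x)=d(x,F_t),\qquad D_t(x)=d(x,\Pi_t(x)).
\]
The refinement is an \emph{$\alpha$-reassignment} of $F_1,\dots,F_l$ if $D_t\le\alpha d_t$ for all $t$. It is \emph{$\alpha$-approximate} for a class $\cls$ of norms if it contains an $\alpha$-approximate facility location solution for each $g\in\cls$. It is \emph{$(\beta,\alpha)$-approximate} for clustering with norm $g$ and budgets $k_1<\dots<k_l$ if each $(F_t,\Pi_t)$ is $(\beta,\alpha)$-approximate for budget $k_t$.
\end{definition}

We put $F_{l+1}=X$. The \emph{level} of $x$ is $\lev(x)=\min\{t:x\in F_t\}$.

A class $\cls$ is \emph{monotonically interpolating} if it is totally ordered pointwise, with least element $L_\infty$ and greatest element $L_1$. Examples are the $L_p$ norms and the top-$k$ norms (the sum of the $k$ largest absolute values). We index $L_p$ norms by $\theta=1/p\in[0,1]$ and write $N_\theta=\|\cdot\|_{1/\theta}$. The following is a standard consequence of H\"older's inequality.

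\begin{fact}\label{fact:holder}
For nonzero $v\in\R^r$, the function $\theta\mapsto\ln N_\theta(v)$ is convex and nondecreasing on $[0,1]$, with slope at most $\ln r$.
\end{fact}

The only algorithmic result we import rests on the rounding of Shmoys, Tardos and Aardal \cite{STA97}.

\begin{theorem}[{\cite[Theorem 1]{GMS}}]\label{thm:fixed}
For any monotone norm, one can compute in polynomial time a $4$-approximation for fair facility location and a $(4,4)$-approximation for fair $k$-clustering.
\end{theorem}

A solution of cost zero for one norm has cost zero for all norms, so we assume $\OPT(g)>0$. We use portfolios in the following normalized form.

\begin{definition}[Ladders]
A \emph{ladder} for $\cls$ is a finite set $\mathcal B$ of integer powers of $2$, together with nonempty sets $G_b\subseteq X$ with $c(G_b)\le b$ for $b\in\mathcal B$, such that for every $g\in\cls$,
\[
b(g):=\min\{b\in\mathcal B:\ c(G_b)+g[d(\cdot,G_b)]\le b\}
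\]
exists and is at most $22\,\OPT(g)$.
\end{definition}

Note that $b(g)\ge\OPT(g)$ and that $b(g)$ is monotone in $g$. The sets $F(z)=\bigcup_{b\le z}G_b$ form a chain, and
\begin{equation}\label{eq:ladder}
c(F(z))\le2z,\qquad g[d(\cdot,F(z))]\le b(g)\quad\text{whenever } z\ge b(g).
\end{equation}
The next lemma is essentially the portfolio construction of \cite{GMS}. We prove it in Appendix \ref{app:ladder}.

\begin{lemma}\label{lem:ladder}
Every monotonically interpolating class has a ladder. For $L_p$ norms and for top-$k$ norms, a ladder can be computed in polynomial time.
\end{lemma}

\section{Upper Bounds for Refinements}\label{sec:upper}

We first state the guarantees of our two assignment algorithms, which are proved in Section \ref{sec:algorithms}. Both take a chain $\emptyset\ne F_1\subseteq\dots\subseteq F_l\subseteq X$ and run in polynomial time.

\begin{theorem}\label{thm:reassign}
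Algorithm \textsc{RoundedBall} computes a $6l$-reassignment.
\end{theorem}

\begin{theorem}\label{thm:checkpoint}
Let $S\subseteq[l]$ be a set of checkpoints with $1\in S$. Let $T\ge1$ be an integer, and let $M\ge2$ and $K$ be reals with $T+|S|M\le K/2$. Put $A=MK$ and $R=3Ke^{3l/A}$. Algorithm \textsc{CheckpointBall} computes a refinement such that
\begin{enumerate}
\item $D_t\le R\,d_t$ for all $t\in S$, and
\item $D_t\le5A\,d_t+R\min\{d_s,\,6A\,d_u\}$ whenever $s,u\in S$ and $s\le t\le u\le t+T$.
\end{enumerate}
\end{theorem}

In Sections \ref{sec:general} and \ref{sec:lp} we assume that $r$ exceeds a large absolute constant. For smaller $r$, a $4$-approximation for $L_1$ is by itself a $4r$-approximate refinement.

\subsection{Refinements for Interpolating Classes}\label{sec:general}

\begin{theorem}\label{thm:general-upper}
For every monotonically interpolating class, every instance of fair facility location has an $O(\log r/\log\log r)$-approximate refinement. It can be computed from a ladder in polynomial time.
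\end{theorem}

\begin{proof}
Let $b_0=b(L_\infty)$. Since $\OPT(L_1)\le r\,\OPT(L_\infty)$, we have $b_0\le b(g)\le22rb_0$ for all $g\in\cls$. Put $Q=\sqrt{\ln r}$, $l=\lceil\log_Q(22r)\rceil$ and $F_t=F(b_0Q^t)$, and apply Theorem \ref{thm:reassign}. Given $g$, take the least $t\ge1$ with $b(g)\le b_0Q^t$. Then $b_0Q^t\le Q\,b(g)$. By \eqref{eq:ladder}, the solution $(F_t,\Pi_t)$ costs at most $(2Q+6l)\,b(g)=O(l)\,\OPT(g)$.
\end{proof}

\subsection{Refinements for $L_p$ Norms}\label{sec:lp}

\begin{theorem}\label{thm:lp-upper}
For every instance of fair facility location, an $O(\log r/(\log\log r)^2)$-approximate refinement for the $L_p$ norms, $p\in[1,\infty]$, can be computed in polynomial time.
\end{theorem}

We use the parameters
\[
Q=(\ln r)^{1/20},\quad l=\Big\lceil\frac{\ln r}{\ln Q}\Big\rceil,\quad A=\frac{3l}{\ln Q},\quad M=Q^3,\quad K=\frac AM,\quad T=\Big\lfloor\frac K4\Big\rfloor.
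\]
Thus $A=\Theta(\log r/(\log\log r)^2)$, and
\begin{equation}\label{eq:params}
r^{1/l}\le Q,\qquad 6A\le Q^{20},\qquad R=3Ke^{3l/A}=3A/Q^2 .
\end{equation}
Compute a ladder, and let $\beta_t=b(N_{t/l})$ and $F_t=F(\beta_t)$ for $t\in[l]$. By \eqref{eq:ladder}, $N_{t/l}[d_t]\le\beta_t$.

\textbf{Choosing the checkpoints.} Call $l$ and the levels $1,1+T,1+2T,\dots$ below $l$ the \emph{block ends}, and put them in $S$. Then scan the other levels $t$ in increasing order. Let $s$ be the largest element of $S$ below $t$, let $u$ be the first block end above $t$, and put
\[
y_t=\min\{d_s,\,6A\,d_u\}.
\]
Add $t$ to $S$ if $N_{t/l}[y_t]>Q\beta_t$.

The next lemma is the only place where we use convexity.

\begin{lemma}\label{lem:count}
The scan adds $O(\sqrt T)$ checkpoints between any two consecutive block ends.
\end{lemma}

\begin{proof}
Let $t_0<u$ be the block ends and $t_1<\dots<t_m$ the checkpoints added between them. Put $h(t)=\log_Q\beta_t$ and $f_i(z)=\log_QN_{z/l}[y_{t_i}]$ for $z\in[0,l]$. The group vector of $y_{t_i}$ is nonzero because $t_i$ was added. By Fact \ref{fact:holder} and \eqref{eq:params}, $f_i$ is convex with slopes in $[0,1]$. Moreover,
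\begin{equation}\label{eq:three}
f_i(t_{i-1})\le h(t_{i-1}),\qquad f_i(t_i)>h(t_i)+1,\qquad f_i(t)\le h(t)+20\ \text{ for all } t\in[u].
\end{equation}
The first inequality holds since $y_{t_i}\le d_{t_{i-1}}$, the second since $t_i$ was added, and the third since $y_{t_i}\le6Ad_u\le Q^{20}d_t$.

Let $\kappa_i\in[0,1]$ be the slope of the chord of $f_i$ over $[t_{i-1},t_i]$. The first two inequalities of \eqref{eq:three} give
\begin{equation}\label{eq:chord}
\kappa_i(t_i-t_{i-1})>h(t_i)-h(t_{i-1})+1 .
\end{equation}
Now let $1\le i\le m-20$ and put $I_i=t_{i+20}-t_i$. By convexity and \eqref{eq:three},
\[
h(t_{i+20})+20\ \ge\ f_i(t_{i+20})\ \ge\ f_i(t_i)+\kappa_iI_i\ >\ h(t_i)+1+\kappa_iI_i .
\]
Summing \eqref{eq:chord} over the next $20$ indices therefore gives
\[
\sum_{j=i+1}^{i+20}\kappa_j(t_j-t_{j-1})\ >\ h(t_{i+20})-h(t_i)+20\ >\ \kappa_iI_i+1 .
\]
The weights $t_j-t_{j-1}$ sum to $I_i$, so some $j\in(i,i+20]$ has $\kappa_j>\kappa_i+1/I_i$.

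Start at $i=1$ and pass to such a $j$ for as long as $i\le m-20$. Let $J$ be the set of indices from which we moved. Then $m\le20(|J|+1)$. All slopes lie in $[0,1]$, so $\sum_{i\in J}1/I_i\le1$. Each difference $t_j-t_{j-1}$ is counted in at most $20$ of the $I_i$, so $\sum_{i\in J}I_i\le20T$. By the Cauchy--Schwarz inequality, $|J|^2\le20T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lp-upper}]
We have $l=Q^{20-o(1)}$, and both $K$ and $T$ are $Q^{17-o(1)}$. Lemma \ref{lem:count} gives $|S|=O(l/\sqrt T)$, so $|S|M\le Q^{14.5+o(1)}\le K/4$. Hence Theorem \ref{thm:checkpoint} applies, and we output its refinement.

Fix $\theta\in[0,1]$, write $\OPT=\OPT(N_\theta)$, and choose $t\in[l]$ with $(t-1)/l\le\theta\le t/l$. Since $N_\theta\le N_{t/l}\le QN_\theta$, we have $b(N_\theta)\le\beta_t\le22Q\,\OPT$. By \eqref{eq:ladder},
\[
c(F_t)\le44Q\,\OPT,\qquad N_\theta[d_t]\le22\,\OPT .
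\]
If $t\in S$, the access cost is at most $22R\,\OPT$. If $t\notin S$, the scan did not add $t$, so part 2 of Theorem \ref{thm:checkpoint} gives
\[
N_\theta[D_t]\le5A\,N_\theta[d_t]+R\,N_{t/l}[y_t]\le110A\,\OPT+RQ\beta_t\le176A\,\OPT .
\]
In both cases $(F_t,\Pi_t)$ is $O(A)$-approximate for $N_\theta$.
\end{proof}

\subsection{Refinements for $k$-Clustering}

Here we apply the geometric spacing of costs from \cite{DL05,P06,LNRW10}.

\begin{theorem}\label{thm:clustering}
For any monotone norm $g$ and any budgets, a $(16,32)$-approximate refinement for fair $k$-clustering can be computed in polynomial time. For $r\ge2$, one can compute $\lceil\ln r\rceil+1$ refinements that include a $(16,32e)$-approximate one for each $L_p$ norm.
\end{theorem}

\begin{proof}
For $0\le i\le\lceil\log_2n\rceil$, let $H_i$ be the union of the facility sets given by Theorem \ref{thm:fixed} for the budgets $1,2,\dots,2^i$. Then $|H_i|\le8\cdot2^i$, and $v_i=g[d(\cdot,H_i)]$ is at most $4$ times the optimum for budget $2^i$. Keep $H_0$, and then keep each $H_i$ whose value $v_i$ is at most a quarter of the last value kept. Call the kept sets $F_1\subseteq\dots\subseteq F_l$.

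Let $\Pi_{l+1}$ be the identity, and let $\Pi_t(x)$ be the point of $F_t$ nearest to $\Pi_{t+1}(x)$, with a fixed rule for ties. This is a refinement, and the triangle inequality gives $D_t\le d_t+2D_{t+1}$. Hence $g[D_t]\le\sum_{j\ge0}2^j4^{-j}g[d_t]=2g[d_t]$.

For a budget $k$, which we may assume is at most $n$, let $i=\lceil\log_2k\rceil$ and use the last set kept among $H_0,\dots,H_i$. It has at most $16k$ facilities and value at most $4v_i$. Its access cost is thus at most $8v_i$, which is at most $32$ times the optimum for budget $k$.

For the second statement, do this for the norms $N_{j/\lceil\ln r\rceil}$ with $0\le j\le\lceil\ln r\rceil$. By Fact \ref{fact:holder}, for each $\theta$ one of these norms lies between $N_\theta$ and $eN_\theta$.
\end{proof}

\section{Lower Bounds for Refinements}\label{sec:lower}

The constructions in this section share one mechanism. Facilities become available one at a time along a slowly converging geometric sequence. Each is so close to its predecessor that it must join the cluster of the earlier ones. That cluster is thereby pulled toward the limit of the sequence, until it captures a client who must be served from the limit.

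\subsection{$L_p$ Norms}

\begin{theorem}\label{thm:lp-lower}
For all large $r$, there is an individually fair instance of facility location on the line with $r$ groups for which every refinement has approximation factor $\Omega(\log r/(\log\log r)^2)$ for the $L_p$ norms.
\end{theorem}

\begin{proof}
Fix an integer $\alpha\ge2$. We build an instance with $\exp(O(\alpha\log^2\alpha))$ clients and no $\alpha$-approximate refinement. This suffices, since clients with zero membership and prohibitive opening cost can be added to reach any larger $r$.

\textbf{The instance.} Let $Q=100\alpha$, $\varepsilon=1/Q$ and $x_j=(1+\varepsilon)^{-j}$. Let $m=O(\alpha\log\alpha)$ be the least integer with $x_m\le Q^{-2}$. Place one \emph{site}, a client with zero membership, at each of $0,x_0,\dots,x_m$. Site $0$ is free and site $x_j$ costs $Q^j$. All other clients have opening cost $Q^{2m+1}$, and they come in the following classes.
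\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|}
\hline
Class & Location & Size $k$ & Membership $w$ & Tolerance $\tau(t)$\\ \hline
$V_j$, $0\le j\le m$ & $x_j$ & $Q^{4m}$ & $Q^{2-j}/x_j$ & $\varepsilon x_jQ^{j-1-t}$\\ \hline
$U$ & $x_m$ & $Q^{2m+2}$ & $1/(Qx_m)$ & $x_mQ^{1-t/m}$\\ \hline
\end{tabular}
\end{center}
Each client forms its own group. For $0\le t\le2m$, consider the norm $N_{\theta_t}$ with $\theta_t=t/(2m)$. The tolerances are defined so that $wk^{\theta_t}=Q^t/\tau(t)$. By the power mean inequality, a class whose clients travel a mean distance $z$ has norm at least $Q^tz/\tau(t)$, with equality if they all travel the same distance.

\textbf{The optimum.} Open the sites $0,x_0,\dots,x_{\min(t,m)}$, at cost at most $2Q^t$, and assign each client to its nearest open site. The classes $V_j$ with $j\le t$ travel distance $0$. If $j=t+i$ with $i\ge1$, then $V_j$ travels at most
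\[
x_t-x_j\le x_j\,i\varepsilon(1+\varepsilon)^{i-1}\le\varepsilon x_j4^{i-1},
\]
so its norm is at most $Q^t(4/Q)^{i-1}$. These norms sum to at most $2Q^t$. The class $U$ travels at most $x_m$ if $t\le m$, and $0$ otherwise, so its norm is at most $Q^t$. Hence $\OPT(N_{\theta_t})\le5Q^t$.

\textbf{Representative clients.} Suppose that a refinement contains an $\alpha$-approximate solution $Z_t$ for each $N_{\theta_t}$. Then $Z_t$ costs at most $Q^{t+1}/20$. So it can open only site $0$ and sites $x_j$ with $j\le t$, and each class travels a mean distance of at most $Q\tau(t)/20$ in it. We apply Markov's inequality to these means.

For $t\ge j$, the mean for $V_j$ is at most $\varepsilon x_jQ^{j-t}/20$, and every site other than $x_j$ is at least $\varepsilon x_j/2$ away. So at most a $Q^{j-t}/10$ fraction of $V_j$ is not assigned to $x_j$ in $Z_t$. These fractions sum to at most $1/5$. For $j\ge1$, the mean in $Z_{j-1}$ is at most $x_j/20$, so at most a $1/20$ fraction is assigned to $0$ there. Thus there is a client $v_j\in V_j$ that is assigned to $x_j$ in every $Z_t$ with $t\ge j$ and, if $j\ge1$, to some $x_i$ with $i<j$ in $Z_{j-1}$.

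The mean for $U$ is at most $Q^2x_m/20\le1/20$ in $Z_0$, and $x_0-x_m\ge1/2$. So at most a $1/10$ fraction of $U$ is assigned to $x_0$ in $Z_0$. The mean in $Z_{2m}$ is at most $x_m/20$, so at most a $1/20$ fraction is assigned to $0$ there. Thus some $u\in U$ is assigned to $0$ in $Z_0$ and to some $x_i$ in $Z_{2m}$.

\textbf{The contradiction.} Every $Z_t$ with $t\ge1$ opens $x_1$, and $Z_0$ does not. So $Z_0$ precedes them all in the refinement, and clients who share a facility in any $Z_t$ also share one in $Z_0$. For $j\ge1$, the client $v_j$ shares a facility in $Z_{j-1}$ with some $v_i$, $i<j$. By induction on $j$, every $v_j$ is assigned to $x_0$ in $Z_0$. But $u$ shares a facility with some $v_i$ in $Z_{2m}$, and $u$ is assigned to $0$ in $Z_0$.
\end{proof}

\subsection{Reassignments on the Line}

A single geometric sequence needs about $\alpha\log\alpha$ levels to rule out a factor $\alpha$. To use only $O(\alpha)$ levels, we place a further sequence inside each of its gaps, and repeat. The inner sequences restrict how far the points of the outer ones can be assigned, which lets the outer ones converge faster.

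\begin{theorem}\label{thm:line}
For every integer $\alpha\ge2$, there is a chain $F_1\subsetneq\dots\subsetneq F_l=X\subset[0,1]$ with $l=O(\alpha)$ that has no $\alpha$-reassignment. Distinct points of $X$ are at distance at least $\alpha^{-O(\log^*\alpha)}$.
\end{theorem}

Since sets in a chain may be repeated, this gives the bound $\Omega(l)$ for all large $l$.

\textbf{Parameters.} Let $E_0=1$, $E_1=64$ and $E_{k+1}=2^{\sqrt{E_k}}$ for $k\ge1$. Let $q\ge1$ be least with $E_q>\alpha/2$. Since $E_{k+2}\ge2^{E_k}$ for $k\ge2$, we have $q=O(\log^*\alpha)$. Put $B_0=1$ and $B_i=\alpha/E_{q-i}$ for $i\in[q]$, so that $2\le B_1\le\dots\le B_q=\alpha$. For $i\in[q]$, let $\varepsilon_i=1/(4B_i)$ and let $m_i\ge1$ be least with
\[
\eta_i:=(1+\varepsilon_i)^{-m_i}\le\frac{B_{i-1}}{2\alpha}.
\]
Both $\varepsilon_i$ and $\eta_i$ are at least $1/(4\alpha)$. From $\ln(1+\varepsilon_i)\ge\varepsilon_i/2$ and $2\alpha/B_{i-1}\le4E_{q-i+1}$ we get
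\begin{equation}\label{eq:levels}
\sum_{i=1}^qm_i\le q+8\alpha\sum_{k\ge0}\frac{\ln(4E_{k+1})}{E_k}=O(\alpha).
\end{equation}
Write $T_i=1+m_1+\dots+m_i$ and $l=T_q$.

\textbf{Construction.} We create points, and ordered pairs of points called \emph{links}, in phases. Phase $0$ creates the points $0$ and $1$, both of level $1$, and the link $(1,0)$. In phase $i\in[q]$, each link $(y,f)$ of phase $i-1$ receives the sequence
\[
y_j=f+(y-f)(1+\varepsilon_i)^{-j},\qquad 0\le j\le m_i .
\]
Here $y_0=y$. For $j\ge1$, the point $y_j$ is new and has level $T_{i-1}+j$, and $(y_j,y_{j-1})$ is a link of phase $i$. Its length is $\varepsilon_i|y_j-f|$. Let $F_t$ consist of the points of level at most $t$.

The links of phase $i$ span disjoint open intervals, which contain no point of phases $0,\dots,i$ and all points of later phases. In particular, the \emph{final gap} between $y_{m_i}$ and $f$ stays empty. Each new link and each final gap has length at least $\varepsilon_i\eta_i|y-f|$. So distinct points are at distance at least $(4\alpha)^{-2q}$.

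\begin{claim}\label{claim:isolated}
In the notation above, let $1\le j\le m_i$. Every point of level less than $\lev(y_j)$ within distance $|y_j-f|/4$ of $y_j$ is one of $y_0,\dots,y_{j-1}$.
\end{claim}

\begin{proof}
Let $\gamma=|y-f|$ and $z=(1+\varepsilon_i)^{-j}$. The ball in question does not reach $f$, and the points of smaller level strictly between $f$ and $y$ are $y_1,\dots,y_{j-1}$. The ball extends past $y$ only if $z>4/5$, and then by less than $\gamma/4$. Assume that it does.

If $i=1$, no point lies past $y$. If $i>1$, the interval on the other side of $y$ is a final gap or a link of phase $i-1$. A final gap is empty and has length $\gamma/\varepsilon_{i-1}>\gamma$. A link has the form $(y',y)$ and length $\gamma/(1+\varepsilon_{i-1})\ge\gamma/2$. Its points $y'_0,\dots,y'_{j-1}$ are at distance at least $z\gamma/2>\gamma/4$ from $y$, and its other interior points have level at least $\lev(y_j)$.
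\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:line}]
The bounds on $l$ and on the distances were shown above. Suppose that an $\alpha$-reassignment exists. Then $\Pi_s$ fixes every point of $F_s$, so $x$ and $\Pi_s(x)$ share a facility at level $s$. Hence
\begin{equation}\label{eq:compose}
\Pi_t(x)=\Pi_t(\Pi_s(x))\qquad\text{for } t\le s.
\end{equation}
We prove the following by downward induction on $i\in[q]$:
\begin{equation}\label{eq:link}
|y-\Pi_{\lev(y)-1}(y)|\le B_i\,|y-f|\qquad\text{for every link $(y,f)$ of phase $i$.}
\end{equation}
For $i=q$ this holds because $\lev(f)<\lev(y)$ and $B_q=\alpha$.

Assume \eqref{eq:link} for phase $i$, and take a link $(y,f)$ of phase $i-1$. For $j\ge1$, the point $\Pi_{\lev(y_j)-1}(y_j)$ is within $B_i\varepsilon_i|y_j-f|=|y_j-f|/4$ of $y_j$. By Claim \ref{claim:isolated}, it is one of $y_0,\dots,y_{j-1}$. By \eqref{eq:compose} and induction on $j$, we get $\Pi_t(y_{m_i})=\Pi_t(y)$ for all $t\le T_{i-1}$. If also $f\in F_t$, it follows that
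\begin{equation}\label{eq:tip}
|y_{m_i}-\Pi_t(y)|\le\alpha\,|y_{m_i}-f|=\alpha\eta_i|y-f|\le\tfrac12B_{i-1}|y-f| .
\end{equation}
For $i\ge2$, take $t=\lev(y)-1$. Then $|y-\Pi_t(y)|\le(1+B_{i-1}/2)|y-f|\le B_{i-1}|y-f|$, which is \eqref{eq:link} for phase $i-1$.

Finally, take $i=1$, $(y,f)=(1,0)$ and $t=1$. Then \eqref{eq:tip} reads $1-\eta_1\le1/2$. This is impossible, since $\eta_1\le1/(2\alpha)\le1/4$.
\end{proof}

\subsection{Top-$k$ Norms}

Top-$k$ norms can impose a separate distance bound on each client at each level. This lets us encode the whole instance of Theorem \ref{thm:line}.

\begin{theorem}\label{thm:top-lower}
For all large $r$, there is an instance of fair facility location on the line with $r$ groups for which every refinement has approximation factor $\Omega(\log r/(\log\log r\cdot\log^*r))$ for the top-$k$ norms.
\end{theorem}

\begin{proof}
Take the chain of Theorem \ref{thm:line}. Let $\delta$ be its minimum distance and $n\le2/\delta$ its number of points. Put $Q=\lceil8n\alpha/\delta\rceil$ and $\tau(x,s)=\max\{d_s(x),\delta/(2\alpha)\}$. Let $c(x)=Q^{\lev(x)}/n$. For each $x\in X$ and $s\in[l]$, create $Q^{2s}$ groups whose only member is $x$, with membership $Q^{-s}/\tau(x,s)$. The number of groups is $\exp(O(\alpha\log\alpha\log^*\alpha))$, and empty groups can be added. It therefore suffices to show that there is no $(\alpha/3)$-approximate refinement.

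Consider the top-$Q^{2t}$ norm and the solution that opens $F_t$ and uses nearest facilities. Its opening cost is at most $Q^t$. Each group with $s=t$ has distance at most $Q^{-t}$, so together these groups have norm at most $Q^t$. The groups of a pair $(x,s)$ with $s\ne t$ have norm at most $Q^{2\min(s,t)-s}\cdot2\alpha/\delta=Q^{t-|t-s|}\cdot2\alpha/\delta$. These norms sum to at most $8n\alpha Q^{t-1}/\delta\le Q^t$. So the optimum is at most $3Q^t$.

An $(\alpha/3)$-approximate solution thus costs at most $\alpha Q^t<Q^{t+1}/n$, and opens only points of $F_t$. The groups of the pair $(x,t)$ show that $x$ travels at most $\alpha\tau(x,t)$. For $x\notin F_t$ this is $\alpha d_t(x)$. For $x\in F_t$ it is $\delta/2$, so $x$ is open and assigned to itself. Hence the solution opens exactly $F_t$. In a refinement, such solutions for $t=1,\dots,l$ would appear in this order and form an $\alpha$-reassignment, contrary to Theorem \ref{thm:line}.
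\end{proof}

\section{\textsc{RoundedBall} and \textsc{CheckpointBall} Algorithms}\label{sec:algorithms}

It remains to prove Theorems \ref{thm:reassign} and \ref{thm:checkpoint}.

\subsection{Algorithm Idea}

Both algorithms give each point $x\notin F_1$ a radius $\rho(x)\ge d_{\lev(x)-1}(x)$. The \emph{parent} $\pi(x)$ is a point of minimum level in the closed ball of radius $\rho(x)$ around $x$. Thus $\lev(\pi(x))<\lev(x)$, and
\begin{equation}\label{eq:hit}
d_t(x)\le\rho(x)\quad\Longrightarrow\quad\pi(x)\in F_t .
\end{equation}
Let $\Pi_t(x)$ be the first point of the \emph{walk} $x,\pi(x),\pi(\pi(x)),\dots$ that lies in $F_t$. Then $\Pi_t=\Pi_t\circ\Pi_s$ for $t\le s$, so these assignments form a refinement. Let $W_t(x)\ge D_t(x)$ be the length of the walk from $x$ to $\Pi_t(x)$. For a set $\Lambda$ of reals, let $\lceil z\rceil_\Lambda$ be its least element that is at least $z$.

\textbf{Algorithm \textnormal{\textsc{RoundedBall}}.} Let $\Lambda=\{0\}\cup\{(2l)^i:i\in\Z\}$ and $\rho(x)=\lceil d_{\lev(x)-1}(x)\rceil_\Lambda$.

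All points round to the same scales. Consider a scale that comfortably exceeds $d_t(x)$. One move at this scale reaches $F_t$, and all the moves at smaller scales together are too short to carry the walk out of range.

\textbf{Algorithm \textnormal{\textsc{CheckpointBall}}.} Let $\Lambda=\{0\}\cup\{K^i:i\in\Z\}$, $M\Lambda=\{Mz:z\in\Lambda\}$ and $w(s)=(1+2/A)^{-s}$. For a point $x$ of level $s\ge2$, let $s^-$ be the largest checkpoint less than $s$, and put
\[
a(x)=\Big\lceil\frac{d_{s-1}(x)}{w(s)}\Big\rceil_\Lambda,\qquad
\bar a(x)=\Big\lceil\frac{d_{s^-}(x)}{w(s)}\Big\rceil_{M\Lambda}.
\]
If $\bar a(x)\le Ma(x)$, set $\lambda(x)=\bar a(x)$ and call the move from $x$ a \emph{jump}. Otherwise, set $\lambda(x)=a(x)$ and call it a \emph{step}. The radius is $\rho(x)=\lambda(x)w(s)$, which is at least $d_{s-1}(x)$ in both cases.

Now the ratio $K$ between scales may be much smaller than $l$. A walk can still keep a checkpoint in range, because it makes few jumps and its steps are short enough to be absorbed by the growth of $w$.

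\subsection{Algorithm Analysis}

Fix $t$ and $x\notin F_t$, and let $x=x_0,\dots,x_m=\Pi_t(x)$ be the walk. Then $m\le\lev(x)-t\le l$. For $i<m$ we have $\lev(x_i)>t$, and so $d_{\lev(x_i)-1}(x_i)\le d_t(x_i)$.

\begin{proof}[Proof of Theorem \ref{thm:reassign}]
Let $U=\lceil2d_t(x)\rceil_\Lambda\le4l\,d_t(x)$. We show by induction on $i<m$ that $\rho(x_i)\le U$, and that $\rho(x_i)\le U/(2l)$ unless $i=m-1$. By the induction hypothesis,
\[
d_t(x_i)\le U/2+iU/(2l)\le U .
\]
Since $U\in\Lambda$, this gives $\rho(x_i)\le U$. If $\rho(x_i)=U$, then $i=m-1$ by \eqref{eq:hit}. Otherwise $\rho(x_i)\le U/(2l)$. Summing, $W_t(x)\le U/2+U\le6l\,d_t(x)$.
\end{proof}

We turn to \textsc{CheckpointBall}, with the parameters of Theorem \ref{thm:checkpoint}.

\begin{claim}\label{claim:moves}
Every move from a point $y$ has $\lambda(y)\le\min\{\bar a(y),Ma(y)\}$, and every step has $\lambda(y)\le\bar a(y)/A$. A walk contains at most $|S|$ jumps.
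\end{claim}

\begin{proof}
For a jump, $\lambda=\bar a\le Ma$. For a step, $Ma<\bar a$ and both lie in $M\Lambda$. So $Ma\le\bar a/K$, that is, $\lambda=a\le\bar a/A$. A jump from level $s$ enters $F_{s^-}$ by \eqref{eq:hit}, and a walk enters each of the sets $F_u$, $u\in S$, at most once.
\end{proof}

Write $\lambda_i=\lambda(x_i)$ and $\varphi_i=d_t(x_i)/w(\lev(x_i))$. The level drops with each move, so
\begin{equation}\label{eq:drift}
\varphi_{i+1}\le\frac{\varphi_i+\lambda_i}{1+2/A},\qquad
W_t(x)\le w(\lev(x))\,e^{2(\lev(x)-t)/A}\sum_{i<m}\lambda_i .
\end{equation}
By \eqref{eq:hit}, every move except the last has $\lambda_i<\varphi_i$.

\begin{lemma}\label{lem:checkpoint}
If $t\in S$, then $W_t(x)\le R\,d_t(x)$.
\end{lemma}

\begin{proof}
Let $U=\lceil2\varphi_0\rceil_{M\Lambda}\le2K\varphi_0$. Let $J_i$ be the number of jumps among the first $i$ moves, and put $U_i=U/2+J_iU/K$. Since $J_i\le|S|\le K/2$, we have $U/2\le U_i\le U$. We show by induction that $\varphi_i\le U_i$ for all $i<m$. This is clear for $i=0$.

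Suppose that $\varphi_i\le U_i$. As $t$ is a checkpoint below $\lev(x_i)$ and $U\in M\Lambda$, we have $\lambda_i\le\bar a(x_i)\le U$. If the move from $x_i$ is not the last, then $\lambda_i<\varphi_i\le U$, and there are two cases.

\textbf{Case I}: the move is a jump. Then $\lambda_i\in M\Lambda$, so $\lambda_i\le U/K$. Hence $\varphi_{i+1}\le U_i+U/K=U_{i+1}$.

\textbf{Case II}: the move is a step. Then $\lambda_i\le U/A\le2U_i/A$ by Claim \ref{claim:moves}. Hence $\varphi_{i+1}\le U_i=U_{i+1}$ by \eqref{eq:drift}.

This completes the induction. Adding up the steps, the jumps and the last move gives $\sum_i\lambda_i\le(l/A+1/2+1)U$. By \eqref{eq:drift},
\[
W_t(x)\le K(2l/A+3)\,e^{2l/A}\,d_t(x)\le3Ke^{3l/A}\,d_t(x).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:short}
If $\lev(x)\le t+T$, then $W_t(x)\le5A\,d_t(x)$.
\end{lemma}

\begin{proof}
Let $V=\lceil2\varphi_0\rceil_\Lambda\le2K\varphi_0$. We show by induction on $i<m$ that $\lambda_i\le MV$ and that, unless $i=m-1$, a step has $\lambda_i\le V/K$ and a jump has $\lambda_i\le MV/K$. There are at most $T$ steps and $|S|$ jumps, so the induction hypothesis gives
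\[
\sum_{j<i}\lambda_j\le(T+|S|M)\,V/K\le V/2 .
\]
By \eqref{eq:drift}, $\varphi_i\le V$. Hence $a(x_i)\le V$, and $\lambda_i\le MV$ by Claim \ref{claim:moves}. If the move is not the last, then $\lambda_i<\varphi_i\le V$. For a step, $\lambda_i\in\Lambda$, so $\lambda_i\le V/K$. For a jump, $\lambda_i\in M\Lambda$ and $\lambda_i<MV$, so $\lambda_i\le MV/K$. This completes the induction.

It follows that $\sum_i\lambda_i\le(M+1/2)V$. Since $2T/A\le1/M\le1/2$, \eqref{eq:drift} gives
\[
W_t(x)\le e^{1/2}(2M+1)K\,d_t(x)\le5A\,d_t(x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:checkpoint}]
Both lemmas hold trivially for $x\in F_t$. Part 1 is Lemma \ref{lem:checkpoint}. For part 2, the same lemma gives $W_t\le W_s\le R\,d_s$. Next, let $y=\Pi_u(x)$. Then $\lev(y)\le t+T$ and $d_t(y)\le d_t(x)+W_u(x)$. By Lemmas \ref{lem:short} and \ref{lem:checkpoint},
\[
W_t(x)=W_u(x)+W_t(y)\le5A\,d_t(x)+(5A+1)W_u(x)\le5A\,d_t(x)+6AR\,d_u(x).
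\]
Taking the smaller of the two bounds proves part 2.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Requiring a portfolio to be a refinement costs a factor of $\Theta(\log r/(\log\log r)^2)$ for $L_p$ norms. By \eqref{eq:ladder}, nesting the facility sets alone costs only a constant, so this loss comes from nesting the clusters.

Two questions remain. First, for top-$k$ norms and general interpolating classes our bounds differ by a factor of $\log^*r$, and we have not closed this gap. A version of Theorem \ref{thm:line} with minimum distance $\alpha^{-O(1)}$ would show that the upper bound is tight, but we do not know whether one exists. Second, we have not optimized constants. Those in Theorem \ref{thm:lp-upper} are large, so the simpler algorithm of Theorem \ref{thm:general-upper} is the natural choice for realistic $r$. What is the best constant in place of $6$ in Theorem \ref{thm:reassign}?

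\appendix

\section{Proof of Lemma \ref{lem:ladder}}\label{app:ladder}

\textbf{Existence.} Let $\mathcal B$ consist of the powers of $2$ in $[\OPT(L_\infty),2\,\OPT(L_1)]$, and fix $b\in\mathcal B$. For each $g\in\cls$ with $\OPT(g)\le b$, consider the solutions that cost at most $b$ under $g$. These sets of solutions are finite and nonempty, and they are nested because $\cls$ is totally ordered. So they have a common member. Let $G_b$ be its facility set. Then $b(g)\le2\,\OPT(g)$ for all $g\in\cls$.

\textbf{Computation.} Suppose that we have norms $g_1\le\dots\le g_q$ and, for each $j$, a solution of cost $v_j$ under $g_j$. Suppose also that each $g\in\cls$ has an index $j$ with $g\le g_j$ and $v_j\le11\,\OPT(g)$. Round each $v_j$ up to a power of $2$. For each value $b$ obtained, let $G_b$ be the facility set of the solution with the largest index among those rounded to $b$. If $g$ and $j$ are as above and $v_j$ is rounded to $b$, then $G_b$ comes from an index $j'\ge j$. Hence
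\[
c(G_b)+g[d(\cdot,G_b)]\le v_{j'}\le b\le22\,\OPT(g),
\]
and we have a ladder.

For top-$k$ norms, apply Theorem \ref{thm:fixed} to all $r$ norms. For $L_p$ norms with $r\ge2$, apply it to $N_{j/\lceil\ln r\rceil}$ for $0\le j\le\lceil\ln r\rceil$. The required property then follows from Fact \ref{fact:holder}, since $4e<11$. For $r=1$ all $L_p$ norms coincide. \qed

For other classes, the solutions returned by \textsc{StepPortfolio} with step size $2$ have the same property, with $8$ in place of $11$ (see the proof of \cite[Theorem 2]{GMS}). So Theorem \ref{thm:general-upper} runs in polynomial time whenever that algorithm does.

\end{document}
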